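# Casimir energy of the sine-Gordon model with two arbitrary integrable boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract**: We obtain the ground state energy of the sine-Gordon model on an interval with a general integrable interaction at each end. The bulk coupling is arbitrary, and no relation is imposed among the five boundary parameters. The energy follows from one nonlinear integral equation for one real function. We start from the open XXZ chain with generic boundary fields, and prove that its whole spectrum is described by a homogeneous Wronskian relation between two polynomials. The passage to the field theory uses the two assumptions customary in the Destri–de Vega method. At large volume we prove that the equation is solved by a convergent series, and we recover analytically the soliton and breather Lüscher terms and the free fermion determinant.

## 1. Introduction

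In this paper we compute how the ground state energy of the sine-Gordon model depends on the length $R$ of an interval that ends on two arbitrary integrable boundaries. We write $\beta^2=8\pi p/t$ with $t=p+1$, and call $m$ the soliton mass. Each of the boundaries $a,b$ carries two parameters $(\eta,\vartheta)$ [2]. A fifth parameter $\chi$ is the relative phase of their charge violating reflection amplitudes [5]. The Casimir energy $E(R)$ is what remains once the bulk and boundary energies are subtracted.

The Dirichlet case was solved by LeClair, Mussardo, Saleur and Skorik [1], who extended the Destri–de Vega (DDV) equation [3] to the open XXZ chain. Excited states were added in [4]. When $1/p$ is an integer the bulk scattering is diagonal, and the R-channel TBA of [1] has been applied to non-diagonal boundaries [6]. For general $p$, the widest result known to us is the equation of Ahn and Nepomechie [5]. It requires two real constraints: $\vartheta_a=\pm\vartheta_b$, and a linear relation between $\eta_a,\eta_b,\chi$. Other special families appear in [7], and the leading terms at large $R$ for general parameters in [8].

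The obstacle is that the lattice T–Q relation acquires an inhomogeneous term when the constraints fail [9,10], so the usual counting function is lost. Integral equations with three unknown functions have recently been extracted from it for the isotropic chain [11].

Here we treat all $p>0$ without constraints, in the range
$$\vartheta_{a},\vartheta_b\in\mathbb R,\qquad 0\le\chi\le\pi,\qquad \bar\eta\equiv\max(|\eta_a|,|\eta_b|)<\min\Big(\pi,\frac{\pi t}{2p}\Big).\tag{1.1}$$
For $p\ge1$ this is the whole fundamental domain $|\eta|\le \pi t/2p$ apart from its edge. The idea is to replace the rapidity dependent fugacity of [1] by a $2\times2$ matrix that is never diagonalized. The result is given by (4.1)–(4.4).

The first part of the paper concerns the lattice and is exact. Section 2 establishes the Wronskian relation, and section 3 rewrites it in terms of physical quantities. In the second part, section 4 derives the integral equation. As in [1,5], this needs an assumption on the zeros in the ground state and a scaling limit taken under the integrals. We do not prove these two steps. Section 5 constructs the solution at large $R$, and section 6 compares it with known limits.

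# Part I: The lattice model

## 2. A Wronskian relation for arbitrary boundary fields

### 2.1 Notations and the spectrum of the chain

We write $F^{[h]}(\theta)=F(\theta+i\pi h/2)$ and $F^\pm=F^{[\pm1]}$, and set
$$(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=p\,(\eta_a,i\vartheta_a,\eta_b,i\vartheta_b),\qquad \varphi=p\chi/t .$$
The following functions have period $i\pi P$. We need them for $P=t$ and $P=p$, and show $P$ as a subscript when necessary:
$$\begin{aligned}&s=\sinh\frac{2\theta}P,\quad X=\cosh\frac{2\theta}P,\quad G=4\prod_{k}\cosh\frac{\theta+i\sigma_k}P,\quad D=G(\theta)G(-\theta),\\ &f=2C(1+X)+2S(1-X),\qquad C=\prod_k\cos\frac{\sigma_k}P,\qquad S=\prod_k\sin\frac{\sigma_k}P .\end{aligned}\tag{2.1}$$
With $\nu_t=\cos\varphi$ and $\nu_p=\cos\chi$, define
$$L=\begin{pmatrix}g_-&is\\ i(D-g_+g_-)/s&g_+\end{pmatrix},\qquad g_\pm=f+\nu\, s\,s^\pm .\tag{2.2}$$
Since $f=G$ at the zeros of $s$, the polynomial $D-g_+g_-$ is divisible by $s^2=X^2-1$. The entries of $L$ are therefore Laurent polynomials in $z=\frac12e^{2\theta/P}$, and
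$$\det L=D,\qquad L(-\theta)=\operatorname{adj}L(\theta),\qquad L=G\cdot\mathbb 1\ \text{ where } s=0.\tag{2.3}$$
At large $z$,
$$L\simeq zz^-\,Z^+M\,(Z^-)^{-1},\qquad Z=\operatorname{diag}(1,z),\qquad M=\begin{pmatrix}\nu&i\\ i(1-\nu^2)&\nu\end{pmatrix}.\tag{2.4}$$

In the rest of this section $P=t$. Consider the open XXZ chain with an even number $N$ of sites, anisotropy $\pi/t$ and inhomogeneities $\theta_j$, and put $\phi=\prod_j(X-X(\theta_j))$. In the notation of [10] the spectral parameter is $\theta/t$, and the boundary parameters are
$$\alpha_-=\tfrac{i\pi}2+\tfrac{i\sigma_1}t,\quad\beta_-=\tfrac{i\sigma_2}t,\quad\alpha_+=\tfrac{i\pi}2+\tfrac{i\sigma_3}t,\quad\beta_+=-\tfrac{i\sigma_4}t,\quad\tau_+-\tau_-=i(\pi+\varphi).$$
Section 6 confirms that $\eta,\vartheta,\chi$ are then the parameters of the reflection matrices.

Let $T$ be $2^{N+2}C$ times an eigenvalue of the double row transfer matrix. By separation of variables ([10], Theorem 2.1), for generic parameters there are $2^N$ distinct eigenvalues. They are exactly the polynomials in $X$ such that

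(i) $T=2\nu X^{N+2}+\dots$;

(ii) $sT=s^+G^-\phi^+$ at the zeros of $s^-$;

(iii) $s^+s^-T^+T^-=s^{[2]}s^{[-2]}\phi^{[2]}\phi^{[-2]}D$ at $\theta=\theta_j$.

### 2.2 The Wronskian relation

Let $[\,\cdot\,,\cdot\,]$ be the determinant of two row vectors, so that $[x,x'L]=[x\operatorname{adj}L,x']$. Take a row vector $\xi=(\xi_1,\xi_2)$ of polynomials in $X$, of degrees at most $N/2$ and $N/2-1$. We impose
$$[\xi^-,\xi^+L]=is\,\phi .\tag{2.5}$$
By (2.3) the left side is odd in $\theta$, and by (2.4) it is $s$ times a polynomial of degree at most $N$. Thus (2.5) consists of $N+1$ quadratic equations for $N+1$ unknowns.

We now show that each solution gives an eigenvalue through
$$is\,T=[e_-,e_+],\qquad e_+=\xi^{[2]}L^+,\qquad e_-=\xi^{[-2]}\operatorname{adj}L^- .\tag{2.6}$$
The reflection $\theta\to-\theta$ exchanges $e_+$ and $e_-$, so $T$ is a polynomial in $X$. From (2.5), $[\xi,e_+]=is^+\phi^+$ and $[e_-,\xi]=is^-\phi^-$. The linear relation among three vectors in the plane then reads
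$$sT\,\xi=s^-\phi^-e_++s^+\phi^+e_- .\tag{2.7}$$

For (i), write $\xi Z\simeq z^{N/2}\xi_0$. The leading term of (2.5) is $[\xi_0,\xi_0M]=i$. That of (2.6) is $[\xi_0,\xi_0M^2]=2i\nu$, because $M^2=2\nu M-1$.

For (ii), at a zero of $s^-$ one has $\xi^{[-2]}=\xi$, hence $e_-=G^-\xi$. Insert this in (2.6).

For (iii), evaluate (2.7) at $\theta_j\pm i\pi/2$:
$$s^+T^+\xi^+=s^{[2]}\phi^{[2]}\,\xi^-\operatorname{adj}L,\qquad s^-T^-\xi^-=s^{[-2]}\phi^{[-2]}\,\xi^+L .$$
Eliminating $\xi^-$ gives (iii), since (2.5) forces $\xi^+(\theta_j)\neq0$ for generic $\theta_j$.

### 2.3 Completeness

Suppose $\vartheta_a\ne\pm\vartheta_b$. We show that every eigenvalue arises in this way.

First, $[\xi^-,\xi^+L]=0$ has no nonzero polynomial solution of any degree. If it had one, we could take $\xi_1,\xi_2$ coprime, and then $\xi^+L=\ell\,\xi^-$ with $\ell$ a Laurent polynomial. Reflection gives $\ell(\theta)\ell(-\theta)=D$. Hence $\ell=\pm e^{2j\theta/t}G$ for an integer $j$, after changing the signs of some $\sigma_k$. The eigenvalues of $M$ have modulus one, so $|\ell|\simeq|z|^2$ at infinity. But $|G|\simeq|z|^2e^{p(\pm\vartheta_a\pm\vartheta_b)/t}$, a contradiction.

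The system (2.5) therefore has no solution at infinity. By Bézout's theorem it has $2^{N+1}$ solutions, which are distinct for generic $\phi$.

Next let $t$ be irrational, and suppose that $\xi$ and $\xi'$ give the same $T$. Define a rational matrix $\Phi$ by $\xi\Phi=\xi'$ and $e_+\Phi=e_+'$. By (2.7) also $e_-\Phi=e_-'$, so $\Phi$ is even. Moreover $\det\Phi=1$ and
$$\Phi^+L=L\,\Phi^-,$$
as one checks on the basis $\xi^+,\ \xi^-\operatorname{adj}L$. The trace of $\Phi$ has the periods $i\pi$ and $i\pi t$, so it is constant, and $\Phi$ has a constant eigenvalue $c$. A nonzero row of $\Phi-c$, cleared of denominators, would solve the homogeneous equation just excluded. Hence $\Phi=\pm1$ and $\xi'=\pm\xi$.

We have found $2^N$ distinct eigenvalues, which is all of them. Since no solution can escape to infinity, continuity extends the description to rational $t$ and coinciding $\theta_j$.

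*Remark.* Counting states by the degree of a Wronski map is familiar for closed chains [12]. The Wronskian formulas and Q-systems proposed for non-diagonal boundaries in [13] start from the inhomogeneous T–Q relation, which plays no role in (2.5).

## 3. From the bare period to the physical one

The coefficients of (2.5) have period $i\pi t$, while the matrix part of soliton scattering has period $i\pi p$. We now construct a change of basis that trades $L_t$ for $L_p$. The parameters are generic in this section, and $\kappa\equiv\chi/\pi t$ lies in $(0,1/t)$.

### 3.1 The Askey–Wilson function

For $(P,h)=(t,p)$ or $(p,t)$ one has $\nu_P=\cos\pi h\kappa$. Define
$$J_\pm\Psi(y)=\pm\frac{G_P(\mp y-i\pi h/2)\,\Psi(y\pm i\pi h)-f_P^{[\pm h]}\,\Psi(y)}{s_P^{[\pm h]}},\qquad\nabla_P=-\frac i2(J_++J_-).$$
Let $\Psi$ be Ruijsenaars' hypergeometric function [14] with $a_+=\pi p$, $a_-=\pi t$, $\gamma=-\sigma$ and $\hat v=ip\chi/2$. We use the following results of [14].

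(a) $\Psi$ is even in $y$, and meromorphic in $y$ and the parameters. Its poles in $y$ are generically at most simple, and lie at $\pm y=i\sigma_k+i\pi[(j+\frac12)p+(l+\frac12)t]$ with integers $j,l\ge0$.

(b) For both choices of $(P,h)$ it solves the Askey–Wilson equation
$$(J_+-J_-)\Psi=-2\nu_P\,s_P\Psi .\tag{3.1}$$

(c) Put $k_0=\sum_k\sigma_k/\pi pt-1/p-1/t$. For real $\sigma_k$ and imaginary $\kappa$, one has $e^{-k_0y}\Psi\simeq c_+e^{\kappa y}+c_-e^{-\kappa y}$ as $y\to+\infty$, with $c_\pm$ generically nonzero.

In [14], equation (3.1) is written with each $f_P$ replaced by the accompanying $G_P$. The difference is an odd Laurent polynomial of degree one, namely $2s_P\cos[(\sum_k\sigma_k-\pi h)/P]$, which accounts for the additive constant there.

Each $\nabla_P$ shifts by a period of the coefficients of the other, so they commute. Set
$$V=\begin{pmatrix}\nabla_p\Psi&-\Psi\\-\nabla_t\nabla_p\Psi&\nabla_t\Psi\end{pmatrix}.$$
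On solutions of (3.1), $J_\pm=i\nabla_P\mp\nu_Ps_P$. Write these two relations at $y\mp i\pi h/2$, and use $s_t^{[\pm p]}=-s_t^{\mp}$ and $s_p^{[\pm t]}=-s_p^\pm$. They become
$$L_t\,V^{[p]}=G_t\,V^{[-p]},\qquad V^{[t]}\,L_p=G_p\,V^{[-t]} .\tag{3.2}$$

The matrix $V$ has no poles besides those in (a). Indeed, the additional poles of $\Psi(y\pm i\pi h)$ are cancelled by zeros of $G_P$. The zeros of $s_P^{[h]}$ and $s_P^{[-h]}$ are disjoint, so by (3.1) neither $J_+\Psi$ nor $J_-\Psi$ is singular there. The same argument applies with $\nabla_p\Psi$ in place of $\Psi$.

### 3.2 Behaviour at infinity

Put $\Psi=e^{k_0y}F$. For large $\operatorname{Re}y$, (3.1) says that
$$F(y+i\pi h)+F(y-i\pi h)-2\cos(\pi h\kappa)F(y)$$
is a combination of the same three values with coefficients $O(e^{-2y/t})$. The contour integral defining $\Psi$ gives a bound $F=O(e^{b\operatorname{Re}y})$ in horizontal strips. The difference equation makes $b$ independent of the strip.

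Let $\hat F(k)$ be the Laplace transform of $F$ on a half line. Then $(\cos\pi hk-\cos\pi h\kappa)\hat F(k)$ continues to $\operatorname{Re}k>b-2/t$, both for $h=p$ and for $h=t$. Generically the only common zeros of the two prefactors are $k=\pm\kappa$. Shifting the inversion contour and repeating the argument, we obtain in every horizontal strip
$$F=c_+e^{\kappa y}+c_-e^{-\kappa y}+O(e^{b'y})\qquad\text{for all } b'>|\operatorname{Re}\kappa|-2/t .$$
Since $\kappa<1/t$, the error is smaller than both terms, and
$$V\simeq-e^{k_0y}\sum_\pm c_\pm e^{\pm\kappa y}\begin{pmatrix}1\\ \pm s_t\sin\varphi\end{pmatrix}\begin{pmatrix}\pm s_p\sin\chi,&1\end{pmatrix}.\tag{3.3}$$

Let $\Gamma$ be the hyperbolic gamma function, with $\Gamma^{[h]}/\Gamma^{[-h]}=2\cosh(y/P)$. It has no zeros or poles for $|\operatorname{Im}y|<\pi(p+t)/2$. By (3.2), the ratio of $\det V$ to $\prod_k\Gamma(y+i\sigma_k)/\Gamma(y-i\sigma_k)$ has two incommensurate periods, so it is constant. By (3.3) this constant is proportional to $c_+c_-\sin\varphi\sin\chi$. It is meromorphic in the parameters and, by (c), not identically zero. It is therefore generically nonzero.

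Consequently $U=V/\sqrt{\det V}$ is even, unimodular, and holomorphic for $|\operatorname{Im}y|<\pi(p+t)/2-p\bar\eta$. It satisfies
$$L_t\,U^{[p]}=\sqrt{D_t}\;U^{[-p]},\qquad U^+L_p^{[p]}=\sqrt{D_p^{[p]}/D_t^{[t]}}\;L_t^{[t]}\,U^- .\tag{3.4}$$
The second relation follows by eliminating $V^{[p+t]}$ between shifts of the two equations (3.2). Both square roots are positive on the real axis, as one sees at $y=0$.

### 3.3 The dressed equations

Take the staggered chain $\theta_j=\pm\Lambda$, and put $\Xi=\xi^{[t]}U$. From (2.5) and (3.4),
$$[\Xi^{[p]},\Xi^{[-p]}]=\frac{is_t\phi}{\sqrt{D_t}},\qquad[\Xi^-,\Xi^+L_p^{[p]}]=-is_pW,\qquad W=\frac{s_t}{s_p}\sqrt{\frac{D_p^{[p]}}{D_t^{[t]}}}\;\phi^{[t]} .$$
Let $\ln n$ be the convolution of $\ln W$ with $1/(2\pi\cosh y)$, so that $n^+n^-=W$. Write $\Xi=n\,(u,v)$. The functions $u,v$ are even and holomorphic for
$$|\operatorname{Im}y|<B_0\equiv\min\Big(\frac{\pi t}2,\ \frac{\pi(p+t)}2-p\bar\eta\Big).$$
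The bound on $\bar\eta$ in (1.1) says precisely that $B_0>\frac\pi2\max(1,p)$.

From now on, functions without a subscript refer to $P=p$. For every eigenstate and real $y$ we have
$$(u^++iA_+v^+)(u^--iA_-v^-)-\frac{D^{[p]}}{s^2}\,v^+v^-=1,\qquad A_\pm=s^\pm\cos\chi+\frac{f^{[p]}}{s},\tag{3.5}$$
$$u^{[p]}v^{[-p]}-v^{[p]}u^{[-p]}=i\,\omega\,q .\tag{3.6}$$
Here $\omega q=s_t\phi/(\sqrt{D_t}\,n^{[p]}n^{[-p]})$, and $q$ collects the factors coming from $\phi$.

To evaluate these, introduce
$$\langle H\rangle=\int_0^\infty\frac{dx}x\,H(x)\cos\frac{2xy}\pi,$$
where the double pole of the integrand at $x=0$ is subtracted. Then
$$\ln\Big(2\cosh\frac yP\Big)=-\Big\langle\frac1{\sinh Px}\Big\rangle,\qquad\ln\Big|2\sinh\frac yP\Big|=-\langle\coth Px\rangle .\tag{3.7}$$
Passing from $\ln W$ to $\ln(n^{[p]}n^{[-p]})$ multiplies $H$ by $\cosh px/\cosh x$. One finds
$$q=\Big[\tanh\frac{y-\Lambda}2\tanh\frac{y+\Lambda}2\Big]^N,\tag{3.8}$$
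$$\omega=4\sinh\frac{2y}t\;\exp\left\langle\frac{\sum_k\cosh(2\sigma_kx/\pi)}{\cosh x\,\sinh px}-\frac{\cosh px\,\sinh\frac x2}{\cosh x\,\sinh\frac{px}2\,\sinh\frac{tx}2}\right\rangle .\tag{3.9}$$

Finally, for $\xi_0=(x_1,x_2)$ the condition $[\xi_0,\xi_0M]=i$ reads $x_1^2-x_2^2\sin^2\varphi=1$. The leading term of (3.3) therefore survives in $\Xi$, and
$$u\propto e^{\kappa y},\qquad v/u=O(e^{-2y/p})\qquad(\operatorname{Re}y\to+\infty).\tag{3.10}$$

# Part II: The field theory

## 4. The integral equation and the Casimir energy

### 4.1 The ground state

We now make the two assumptions announced in the introduction.

**(A)** In the ground state, $u$ has no zeros for $|\operatorname{Im}y|\le\frac\pi2\max(1,p)$.

**(B)** The scaling limit is taken under the integrals, at fixed rapidity. In this limit the lattice spacing $\Delta$ goes to zero with $R=N\Delta$ and $m=2e^{-\Lambda}/\Delta$ fixed, so that $q\to e^{-2mR\cosh y}$.

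Assumption (A) replaces the real roots without holes of [1]. Its physical motivation is that zeros of $u$ count particles. At $R=\infty$, (3.6) makes $v/u$ a function of $X$. If it is written as a ratio of polynomials, (3.5) takes the form (2.5) with $t$ replaced by $p$. This is the diagonalization problem for solitons between the two walls, their number being twice the degree of the denominator.

Given (A) and (3.10), set $r=v/u$. Cauchy's formula solves (3.6) for $r$, and the logarithm of (3.5) is solved by convolution. With (B) we obtain our main result, a closed equation for one real odd function $\rho$:
$$\boxed{\ \rho(y)=\frac{\omega(y)\,e^{-2mR\cosh y}}{u(y+i\pi p/2)\,u(y-i\pi p/2)}\ }\tag{4.1}$$
where
$$r(y)=\int_{-\infty}^\infty\frac{dx}{2\pi p}\,\rho(x)\tanh\frac{x-y}p,\qquad\ln u(y)=-\int_{-\infty}^\infty\frac{dx}{2\pi}\,\frac{\ln w(x)}{\cosh(y-x)},\tag{4.2}$$
$$w=(1+iA_+r^+)(1-iA_-r^-)-\frac{D^{[p]}}{s^2}\,r^+r^- .\tag{4.3}$$
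When $y$ leaves the strip in which a kernel in (4.2) is regular, the contour is shifted along with it. The function $\Psi$ has disappeared. The coefficients are regular throughout (1.1), so we include the non-generic parameters by continuity.

### 4.2 The energy

Up to a state independent term, the lattice energy is $\frac i{2\Delta}\partial_\theta\ln T$ at $\theta=\Lambda+i\pi/2$. For diagonal boundaries this is the sum over roots used in [1,5]. Shift (2.7) by $i\pi/2$, multiply on the right by $U^{[-p]}$, and use (3.4). This gives
$$T^+=\left(\frac{s_t^{[2]}}{s_t^+}\,\phi^{[2]}\sqrt{D_t}\,\frac{n^{[p]}}{n^{[-p]}}\right)\frac{u^{[p]}}{u^{[-p]}}+O\big((y-\Lambda)^N\big).$$

The factor in parentheses produces the bulk and boundary energies. Their finite part comes from the pole at $x=i\pi/2$ in $\ln n$. Each $\sigma_k$ contributes $-m\cos\sigma_k/(2\cos\frac{\pi p}2)$, in agreement with Al. Zamolodchikov's boundary energy [15].

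The other factor gives the Casimir energy. By (B), only the $e^{-y}$ tail of its integral representation matters, and
$$\boxed{\ E(R)=-\frac{im}4\lim_{y\to+\infty}e^{y}\,\ln\frac{u(y+i\pi p/2)}{u(y-i\pi p/2)}\ }\tag{4.4}$$

This limit has two integral forms, which together cover all couplings. For $p<2$ we use $w=w(\infty)+O(e^{-2|y|/p})$ in (4.2), and get
$$E=\frac{m\sin(\pi p/2)}{2\pi}\int_{-\infty}^\infty dx\,\cosh x\,\ln\frac{w(x)}{w(\infty)} .\tag{4.5}$$

For $p>1$, let $\tilde w$ be (4.3) in the strip $|\operatorname{Im}y-\pi p/2|<\pi/2$, with $r$ extended periodically instead of analytically. On the lower edge this replaces $r^+$ by $r^++i\rho$. Since $w$ is linear in $r^+$,
$$\mathcal L(x)\equiv\ln\frac{\tilde w^{[p-1]}(x)}{w^{[p-1]}(x)}=\ln\left[1+i\rho(x)\Big(\frac{\partial\ln w}{\partial r^+}\Big)^{[p-1]}(x)\right].$$
Suppose $\tilde w$ has no zeros in its strip, which holds for the solution of section 5. By Cauchy's theorem, $\ln\tilde w$ can then be subtracted inside the shifted integrals (4.2), leaving
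$$\ln\frac{u^{[p]}}{u^{[-p]}}=\int\frac{dx}{2\pi i}\left[\frac{\mathcal L(x)}{\sinh(y-x-i0)}+\frac{\overline{\mathcal L(x)}}{\sinh(y-x+i0)}\right].$$
Therefore
$$E=-\frac m{2\pi}\int_{-\infty}^\infty dx\,\cosh x\;\operatorname{Re}\mathcal L(x).\tag{4.6}$$

*Remark.* For $p\ge1$, (A) is easy to monitor as $R$ varies. On the line $y=x+i\pi p/2$, (3.6) reads $2\operatorname{Im}(u\bar v)=\omega(x)q(x)$, which vanishes only at $x=0$. A zero of $u$ can thus cross the edge of the strip only at that point. If it does, one may continue with $u+bv$ in place of $u$ for a real constant $b$. This merely replaces $A_\pm$ by $A_\pm\pm ib$.

## 5. The solution at large volume

We now prove that, for parameters in (1.1) and $mR$ large enough, (4.1)–(4.3) have exactly one solution with $\ln u$ in the unit ball of the space defined below, and that iteration from $u=1$ converges to it. Neither (A) nor (B) is used here.

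Fix $B$ with $\frac\pi2\max(1,p)<B<B_0$. Let $\mathcal H_B$ be the Banach algebra of even functions that are holomorphic for $|\operatorname{Im}y|<B$, and bounded and uniformly Hölder of exponent $\frac12$ on the closed strip. Starting from $\ln u$ in its unit ball, we compute in turn $\rho$, $r$, $w$ and a new $\ln u$.

The function $\rho$ is defined for $|\operatorname{Im}y|\le B-\pi p/2$. There (3.9) converges, and $\operatorname{Re}\cosh y\ge c\cosh\operatorname{Re}y$ with $c>0$, because $B<B_0$. Hence $\rho$ and its local Hölder norm are $O(\epsilon)$, with $\epsilon=e^{-cmR}$, and decay faster than any exponential.

Shifting the contour extends $r$ to $|\operatorname{Im}y|\le B$. It is Hölder up to the edges by the Plemelj–Privalov theorem. Since $\rho$ is odd, $r$ and its local Hölder norm are $O(\epsilon\,e^{-2|\operatorname{Re}y|/p})$.

Next,
$$w-1=i\cos\chi\,(s^+r^+-s^-r^-)+if^{[p]}\,\frac{r^+-r^-}s+\Big(A_+A_--\frac{D^{[p]}}{s^2}\Big)r^+r^- .$$
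The last coefficient is a polynomial in $X$ of degree at most two. The only zero of $s$ with $|\operatorname{Im}y|\le B-\pi/2$ is the origin, where $r^+=r^-$. So $w-1$ and $\ln w$ are $O(\epsilon)$ in $\mathcal H_{B-\pi/2}$.

The second integral in (4.2) is a bounded map from $\mathcal H_{B-\pi/2}$ to $\mathcal H_B$, again by Plemelj–Privalov. The composite map is thus analytic and sends the unit ball into a ball of radius $O(\epsilon)$. By Cauchy's estimate its Lipschitz constant is $O(\epsilon)$ on the ball of radius $\frac12$. The contraction principle proves the claim. By uniqueness, the solution is real on the real axis.

The same estimates hold if $\omega$ is multiplied by a complex number of modulus up to a constant times $1/\epsilon$. The expansion of $u$ and $E$ in powers of the source $\omega\,e^{-2mR\cosh y}$ therefore converges geometrically. Each of its terms is an explicit multiple integral obtained by iteration.

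## 6. Comparison with known limits

Using (3.7), on the real axis we can also write
$$\omega=4s\,\exp\left\langle\frac{\sum_k\cosh(2\sigma_kx/\pi)}{\cosh x\,\sinh px}-\frac{2\sinh\frac x2\,\sinh\frac{(p-1)x}2}{\cosh x\,\sinh\frac{px}2}\right\rangle .\tag{6.1}$$

### 6.1 The infrared limit and the boundary states

Let $p>1$. To first order $\mathcal L=-\rho A_+^{[p-1]}$, and (4.6) gives
$$E\simeq-\frac m{4\pi}\int d\theta\,\cosh\theta\;\lambda(\theta)\,e^{-2mR\cosh\theta},\qquad\lambda=\omega\Big(2s\cos\chi+\frac{f^+}{s^+}+\frac{f^-}{s^-}\Big).\tag{6.2}$$
With the definition of $f$,
$$\lambda=\frac{4s\,\omega}{s^+s^-}\left[C\Big(X+\cos\frac\pi p\Big)-S\Big(X-\cos\frac\pi p\Big)+\frac{\cos\chi}2\,s^+s^-\right].\tag{6.3}$$

The reflection matrix of [2], in the parametrization of [15], is
$$\mathcal R(\theta)=R_0\,\Sigma_\eta\Sigma_{i\vartheta}\begin{pmatrix}P_+&\frac i2e^{i\gamma}s\\ \frac i2e^{-i\gamma}s&P_-\end{pmatrix},\qquad P_\pm=\cos\eta\cosh\vartheta\cosh\frac\theta p\pm i\sin\eta\sinh\vartheta\sinh\frac\theta p .$$
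The Gamma function products for its scalar factors are equivalent to
$$\Sigma_\eta\big(\tfrac{i\pi}2\pm\theta\big)=2\exp\Big\langle\frac{\cosh(2p\eta x/\pi)}{\cosh x\,\sinh px}\Big\rangle,\qquad \prod_\pm R_0\big(\tfrac{i\pi}2\pm\theta\big)=\exp\Big\langle-\frac{2\sinh\frac{3x}2\,\sinh\frac{(p-1)x}2}{\cosh x\,\sinh\frac{px}2}\Big\rangle .$$

The boundary state amplitudes are $K(\theta)=\mathcal R(\frac{i\pi}2-\theta)$ and $\bar K(\theta)=K(-\theta)$. With $\chi=\gamma_a-\gamma_b$, the matrix part of $\operatorname{Tr}\bar K_aK_b$ is the square bracket in (6.3). The scalar parts agree as well, because
$$\frac{s^2}{s^+s^-}=\exp\Big\langle-\frac{4\sinh\frac x2\,\sinh\frac{(p-1)x}2}{\sinh\frac{px}2}\Big\rangle,\qquad(1+2\cosh x)\sinh\frac x2=\sinh\frac{3x}2 .$$
Thus $\lambda=\operatorname{Tr}\bar K_aK_b$ for all five parameters, and (6.2) is the boundary Lüscher formula of [8]. No scattering data entered our derivation.

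### 6.2 The breather term

The first order energy is analytic in $p$, by (4.5). As $p$ decreases through $1$, the poles of $1/s^\mp$ at $\pm y_0$, with $y_0=i\pi(1-p)/2$, cross the contour in (6.2). Their residues add
$$\delta E=-ip\,S\,\omega(y_0)\,m_1e^{-m_1R},\qquad m_1=2m\sin\frac{\pi p}2 .$$
At $y_0$ the cosine in (6.1) becomes $\cosh(1-p)x$. Multiplied by it, the two terms become
$$\sum_k\cosh\frac{2\sigma_kx}\pi\,(\coth px-\tanh x)$$
and
$$\frac{\cosh(1-\frac{3p}2)x}{\sinh\frac{px}2}+\tanh x-\coth\frac{px}2+\frac{\sinh(1-p)x-\sinh px}{\cosh x}.$$
For $p$ near $1$ these are integrated with (3.7) and $\int_0^\infty\frac{dx}x\frac{\sinh ax}{\cosh x}=\ln\tan\frac{\pi(1+a)}4$. Continuing in $p$, we find
$$\delta E=-m_1\cot\frac{\pi p}4\,\tan\frac{\pi(1-p)}4\;e^{-m_1R}\prod_{j=a,b}\tan\frac{p\eta_j}2\tanh\frac{p\vartheta_j}2 .\tag{6.4}$$
This is the one-breather term of [8], including its coefficient. In that paper the sign of $\eta$ at the left end is opposite to ours.

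### 6.3 The free fermion point

At $p=1$ we have $A_+=A_-\equiv A$. Let $\Omega=A^2-D^{[1]}/s^2$, which has period $i\pi$, and put $\mathcal T=u^2+\Omega^+v^2$. Equations (3.5) and (3.6) give $u^+u^-+\Omega v^+v^-=1-A\omega q$. Hence
$$\mathcal T^+\mathcal T^-=(1-A\omega q)^2-\Omega\,\omega^2q^2=\det\big(1+\bar K_aK_b\,e^{-2mR\cosh\theta}\big).$$
In the last step we used $\operatorname{Tr}\bar K_aK_b=-2A\omega$ and $\det\bar K_aK_b=D^{[1]}\omega^2/s^2$.

For the solution of section 5, $\mathcal T$ has no zeros in the strip. Also $\arg\mathcal T^+-2\arg u^+$ decays faster than any exponential. So (4.4) becomes
$$E=-\frac m{4\pi}\int d\theta\,\cosh\theta\,\ln\det\big(1+\bar K_aK_b\,e^{-2mR\cosh\theta}\big).$$
This is the known free fermion result [6], recovered to all orders and for unconstrained boundaries.

### 6.4 The Dirichlet and ultraviolet limits

Let $\vartheta_a,\vartheta_b\to+\infty$. After a rescaling of $L_t$ and $\xi_2$, the matrix $L_t$ has the constant eigenvectors $(1,\pm c)^T$, with $c=2\sin[(\sigma_1-\sigma_3)/t]$. In terms of $Q_\pm=\xi_1\pm c\,\xi_2$, equation (2.5) becomes
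$$\ell_+Q_+^+Q_-^--\ell_-Q_-^+Q_+^-=2ic\,s_t\phi,\qquad\ell_\pm=4\cosh\frac{\theta\pm i\sigma_1}t\cosh\frac{\theta\mp i\sigma_3}t .$$
Evaluating this at $\pm i\pi/2$ from a zero of $Q_-$ gives the Bethe equations of [1], with $H=p+2\sigma_1/\pi$ and $H'=p-2\sigma_3/\pi$.

The ultraviolet limit follows from the usual kink argument, which we do not make rigorous. For finite $\vartheta$ and large $y$, the function $\varrho=sr$ obeys
$$w\simeq1+i\cos\chi\,(\varrho^+-\varrho^-)-\sin^2\chi\;\varrho^+\varrho^-,\qquad\varrho^{[p]}-\varrho^{[-p]}\simeq\frac{iq}{u^{[p]}u^{[-p]}} .$$
If the Dirichlet limit is taken first, $\varrho=-2r\cosh\vartheta_a\cosh\vartheta_b$ obeys the same equations with $\chi$ replaced by $\eta_a-\eta_b$. We can therefore take over the kink energy from [1]:
$$E\simeq-\frac{\pi c_{UV}}{24R},\qquad c_{UV}=1-\frac{6p}{p+1}\,\frac{\chi^2}{\pi^2}.$$
On the constraint surface this agrees with [5].

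## 7. Conclusions

Equations (4.1)–(4.4) extend the Casimir energy of [1] and [5] to five independent boundary parameters at any coupling. The lattice relations (2.5), (3.5), (3.6) and the construction at large $R$ are proved. The identification of that solution with the sine-Gordon vacuum rests on (A) and (B), and is supported by the analytic checks of section 6. We have not proved that the solution continues down to $R=0$, nor tested it numerically. For $p<1$ and $\bar\eta>\pi$, poles of $w$ cross the real axis and the contours must be deformed.

Representing the solution of a quantum Wronskian relation [16] by a single density follows an idea of Gromov, Kazakov and Vieira [17]. A link between the Askey–Wilson operator and the reflection equation was noted in [18]. The new ingredients here are the relation (2.5) and the change of basis (3.4). Both hold for every eigenstate, so they should also give access to excited states.
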